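\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title[Contracted tensor ensembles via creation operators]{A short proof of the semicircular limit for contracted tensor ensembles}
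\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Au and Garza-Vargas proved that the matrices obtained by contracting a symmetric Wigner tensor against unit vectors are jointly approximated by a semicircular family. We give a short, self-contained proof of their theorem, together with its concentration estimate. Acting on polynomials in the tensor entries, each contraction splits into a creation operator, its adjoint, and a small remainder. The Cauchy--Schwarz inequality shows that these operators nearly satisfy the relations of free creation operators, and a single induction then gives both the limiting moments and their concentration. No graphs are counted and no comparison with a Gaussian model is made.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The semicircle law of Wigner \cite{Wig55} and the asymptotic freeness theorem of Voiculescu \cite{Voi91} describe large random matrices with independent entries. Tensors supply natural matrices in which this independence is lost: if all but two indices of a symmetric random tensor are contracted, then one entry of the tensor can enter several entries of the resulting matrix. Goulart, Couillet, and Comon \cite{GCC22} introduced these matrices into the study of spiked tensors and found a semicircle law in the Gaussian case. Au and Garza-Vargas \cite{AGV23} then determined the joint limit for general entries and general contracting vectors. The purpose of this paper is to simplify the proof of their result. Fix $d\ge 3$.

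\begin{definition}[Tensor operations]
A \emph{tensor of order $p$} is an element of $(\R^N)^{\otimes p}$. We use the Euclidean inner product $\inn{\cdot}{\cdot}$ and norm $\norm{\cdot}_2$ on tensors of every order, including matrices. The average $\Sym$ over all permutations of the indices is the orthogonal projection onto the symmetric tensors. If $S$ is symmetric of order $p$ and $U$ has order $r\le p$, the \emph{contraction} $S[U]$ is
\[
 S[U](k)=\sum_{l\in[N]^r}S(k,l)U(l),\qquad k\in[N]^{p-r}.
\]
In particular, $S[U]=S[\Sym U]$.
\end{definition}

\begin{definition}[Wigner tensor]\label{def:wigner}
Let $\alpha$ range over the orbits of $[N]^d$ under permutation of the coordinates, and let $\one_\alpha$ be the indicator tensor of $\alpha$. A \emph{Wigner tensor} is a random tensor $\bT=\sum_\alpha X_\alpha\one_\alpha$, given for each $N$, whose real coefficients $X_\alpha$ are independent and satisfy:
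\begin{enumerate}[label=(\roman*)]
\item $\E X_\alpha=0$ unless $\alpha=\{(a,\dots,a)\}$ for some $a\in[N]$;
\item $\Var X_\alpha=1/\#(\alpha)$ if the tuples in $\alpha$ contain at least three distinct values;
\item for each $p\ge1$, we have $\E|X_\alpha|^p\le C_p$ with $C_p$ independent of $N$ and $\alpha$.
\end{enumerate}
\end{definition}

This is \cite[Definition 1.3]{AGV23}, since the multinomial coefficient used there equals $\#(\alpha)$. Given deterministic unit vectors $(u_N^{(i,r)})_{i\in I,\,r\in[d-2]}$ in $\R^N$, put
\[
 U_i=\Sym\big(u_N^{(i,1)}\otimes\cdots\otimes u_N^{(i,d-2)}\big),\qquad
 \bW_i=\frac{1}{\sqrt N}\bT[U_i],\qquad
 \bK^{(N)}_{i,j}=\frac{\inn{U_i}{U_j}}{d(d-1)}.
\]
The family $(\bW_i)_{i\in I}$ is the \emph{contracted tensor ensemble}. The free probability terms in the following statements are recalled in Section \ref{sec:free}.

\begin{theorem}[{\cite[Theorem 1.5]{AGV23}}]\label{thm:main}
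The family $(\bW_i)_{i\in I}$ converges almost surely in noncommutative distribution if and only if $\bK_{i,j}=\lim_{N}\bK^{(N)}_{i,j}$ exists for all $i,j\in I$. The limit is then a semicircular family of covariance $(\bK_{i,j})$, and for each $i$ the empirical spectral distribution of $\bW_i$ almost surely converges weakly to
\[
 \frac{1}{2\pi\bK_{i,i}}(4\bK_{i,i}-x^2)_+^{1/2}\,dx.
\]
\end{theorem}

We deduce this from a quantitative statement that does not require $\bK^{(N)}$ to converge. Its case $\gamma=0$ is \cite[Theorem 1.6]{AGV23}. We write $\tr=\frac1N\Tr$.

\begin{theorem}\label{thm:conc}
Let $(s_i^{(N)})_{i\in I}$ be a semicircular family of covariance $\bK^{(N)}$. For every finite $I_0\subset I$, $m_0\in\mathbb N$, $M,\varepsilon>0$, and $\gamma\in[0,\frac12)$,
\[
 \pr\left[\max_{m\le m_0,\ i_1,\dots,i_m\in I_0}
 \Big|\tr(\bW_{i_1}\cdots\bW_{i_m})-\varphi\big(s^{(N)}_{i_1}\cdots s^{(N)}_{i_m}\big)\Big|>\varepsilon N^{-\gamma}\right]\le CN^{-M}.
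\]
The constant $C$ depends only on $d,\#(I_0),m_0,M,\varepsilon,\gamma$, and the moment bounds $C_p$.
\end{theorem}

The proof imitates the Fock space model of a semicircular family \cite{VDN92}. In that model $s_i=\ell_i+\ell_i^*$, and all moments follow from two rules: $\ell_i^*\ell_j=\bK_{i,j}$, and $\ell_i^*$ kills the vacuum vector. We let $\bW_i$ act by multiplication on matrices whose entries are polynomials in the truncated variables $X_\alpha$, and we find operators $L_i$ that obey these rules approximately. Moreover, \emph{every} scalar polynomial of bounded degree serves as an approximate vacuum. The same computation therefore controls all moments of a trace, and concentration needs no separate argument. Section \ref{sec:background} introduces the operators. Section \ref{sec:main} proves the theorems from two lemmas, which are verified in Section \ref{sec:technical}.

\subsubsection*{Notation}
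The constants $C$ and those implicit in $O(\cdot)$ may depend on $d$, the moment bounds, the lengths of words, the degrees of polynomials, and the parameters $M,\eta$ of Section \ref{sec:setup}. They never depend on $N$ or on the contracting vectors. The standard basis of $\R^N$ is $(e_a)$.

\subsection{Extensions}
Two generalizations need no change in the argument.

\subsubsection{General contractions}
The proof of Theorem \ref{thm:conc} uses only that $U_i$ is symmetric and $\norm{U_i}_2\le1$. Both theorems thus hold for contractions by arbitrary unit tensors, where a semicircle law of variance zero is read as a point mass. This extension is stated without a detailed proof in \cite[Section 1.1.2]{AGV23}.

\subsubsection{Finitely many moments}
The highest moment used below has order $(d+M)/\eta$, and Theorem \ref{thm:main} allows any $M>1$ and $\eta\in(0,\frac12)$. So that theorem holds when Definition \ref{def:wigner}(iii) is assumed for a single $p>2d+2$.

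\subsection{Comparison with existing results}
The proof in \cite{AGV23} expands traces over quotients of a bipartite graph. It isolates the dominant quotients by an induction with several cases, sums them using uniform block permutations, and adapts the induction to unions of graphs to obtain concentration. None of these steps occurs here. That analysis does give more precise intermediate estimates, of order $N^{-1}$, for the bias and the fluctuations of a normalized trace \cite[Propositions 3.4 and 3.5]{AGV23}. These are not part of the theorems above, and we obtain only $N^{-\gamma}$ for each $\gamma<\frac12$.

For one contraction of a Gaussian tensor, Mukherjee and Talukdar \cite{MT25} give a simple proof through an exact representation as a low-rank perturbation of a GOE matrix. They allow $d$ to grow, but their non-Gaussian semicircle law assumes a delocalized contracting vector. Tensor-valued contractions of Gaussian tensors are treated in \cite{Bon26}, and heavy-tailed tensors in \cite{BI26}. The general theory of \cite{BBvH23,BvH24} compares sums of independent random matrices with a free model, by means of Gaussian interpolation, cumulant expansions, and trace inequalities. We do not use its results, but our condition \ref{A1} below is modeled on its parameter $v(X)$.

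The closest work in method is that of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti, and Wang \cite{BKNPW26}. To bound the norm of a Gaussian matrix series, they write it as $L+L^*$ on a space of polynomials and apply commutation relations to $L^*L$. Our estimate \eqref{eq:cross} is a two-matrix form of their inequality $\kappa(X)\le v(X)$ \cite[Proposition 1.3]{BKNPW26}. They also announce operator-theoretic universality results. Free limits of matrices with bosonic or fermionic entries go back to Shlyakhtenko \cite{Shl97}. Splitting a random variable into creation, annihilation, and neutral parts is standard in quantum probability \cite{Mey93}, and the orthogonal decomposition we use is that of Hoeffding and Efron--Stein \cite{Hoe48,ES81}. What we add is the use of these tools for non-Gaussian contractions, the derivation of concentration from approximate vacua, and a transposition step. This last step deals with the fact, noted in \cite[Section 1.2]{AGV23}, that $\E\bW_i^2$ need not be close to a scalar in operator norm.

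\section{Background}\label{sec:background}

\subsection{Creation and annihilation operators}
Let $(\xi_\alpha)$ be a finite family of independent centered real random variables with $|\xi_\alpha|\le1$, and put $\sigma_\alpha^2=\E\xi_\alpha^2$. Let $\cH_n$ be the space of random real $N\times N$ matrices whose entries are polynomials of degree at most $n$ in the $\xi_\alpha$. On $\cH=\bigcup_n\cH_n$ we use
\[
 (F,G)=\E\tr(F^\top G),\qquad \norm{F}=(F,F)^{1/2}.
\]
A scalar polynomial $f$ is identified with $f\Id$, so that $\norm f^2=\E f^2$. Elements of $\cH$ act on $\cH$ by left multiplication. A deterministic matrix $A$ acts with operator norm at most $\norm A_2$.

Let $E_\alpha$ be the operator that integrates out $\xi_\alpha$, and let $Q_\alpha=1-E_\alpha$. These are commuting orthogonal projections that preserve each $\cH_n$. The \emph{creation} and \emph{annihilation} operators are
\[
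 c_\alpha=\xi_\alpha E_\alpha,\qquad c_\alpha^*=E_\alpha\xi_\alpha.
\]
They are mutually adjoint, have norm at most one, and commute with deterministic matrices. Since $E_\alpha\xi_\alpha E_\alpha=0$, we have $c_\alpha=Q_\alpha c_\alpha$, $c_\alpha^*=c_\alpha^*Q_\alpha$, and
\begin{equation}\label{eq:split}
 \xi_\alpha=c_\alpha+c_\alpha^*+Q_\alpha\xi_\alpha Q_\alpha.
\end{equation}
Operators attached to different variables commute, while $c_\alpha^*c_\alpha=\sigma_\alpha^2E_\alpha$. Hence
\begin{equation}\label{eq:ccr}
 c_\alpha^*c_\beta=c_\beta c_\alpha^*\quad(\alpha\ne\beta),\qquad
 c_\alpha^*c_\alpha=c_\alpha c_\alpha^*+\sigma_\alpha^2-Q_\alpha(\sigma_\alpha^2+c_\alpha c_\alpha^*)Q_\alpha.
\end{equation}

Expanding $1=\prod_\alpha(E_\alpha+Q_\alpha)$ decomposes $F\in\cH_n$ into the orthogonal pieces $F_J=\prod_{\alpha\in J}Q_\alpha\prod_{\alpha\notin J}E_\alpha F$. A monomial of degree at most $n$ involves at most $n$ variables, so $F_J=0$ when $\#(J)>n$. Therefore
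\begin{equation}\label{eq:number}
 \sum_\alpha\norm{c_\alpha^*F}^2\le\sum_\alpha\norm{Q_\alpha F}^2=\sum_J\#(J)\norm{F_J}^2\le n\norm F^2.
\end{equation}
By Cauchy--Schwarz, if the operators $D_\alpha$ have norm at most $\theta$, then
\begin{equation}\label{eq:local}
 \Big|\Big(G,\sum_\alpha Q_\alpha D_\alpha Q_\alpha F\Big)\Big|
 \le\theta\sum_\alpha\norm{Q_\alpha G}\norm{Q_\alpha F}\le n\theta\norm F\norm G,\qquad F,G\in\cH_n.
\end{equation}

We say that an operator $D$ \emph{is $O(\theta)$} if, for each $n$, we have $\norm{DF}=O(\theta)\norm F$ on $\cH_n$. Every operator below raises degrees by a bounded amount. Such bounds therefore multiply under composition, and to prove one it suffices to show that $(G,DF)=O(\theta)\norm F\norm G$ for $F,G\in\cH_n$ and each $n$.

\subsection{Free probability}\label{sec:free}
Let $K=(K_{i,j})_{i,j\in I}$ be real and positive semidefinite. A \emph{semicircular family} $(s_i)$ of covariance $K$ has the moments
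\begin{equation}\label{eq:wick}
 \varphi(s_{i_1}\cdots s_{i_m})=\sum_{\pi\in\mathcal{NC}_2(m)}\ \prod_{\{a,b\}\in\pi}K_{i_a,i_b},
\end{equation}
where $\mathcal{NC}_2(m)$ is the set of noncrossing pairings of $[m]$; see \cite{NS06}. In particular, $s_i$ has the moments of the semicircle law of variance $K_{i,i}$. Random matrices $(\bW_i)$ \emph{converge almost surely in noncommutative distribution} if $\tr(\bW_{i_1}\cdots\bW_{i_m})$ converges almost surely for every word $w=(i_1,\dots,i_m)$.

For $0\le k\le m$, let $\Phi_k(w)$ be the part of the sum \eqref{eq:wick} coming from pairings with no pair inside $[k]$. Thus $\Phi_0(w)$ is the full moment, which is $1$ for the empty word, and $\Phi_m(w)=0$ for $m\ge1$. For $k<m$,
\begin{equation}\label{eq:recursion}
 \Phi_k(w)=\Phi_{k+1}(w)+K_{i_k,i_{k+1}}\Phi_{k-1}(w'),
\end{equation}
where $w'$ is $w$ with its $k$-th and $(k+1)$-st letters deleted, and the last term is absent if $k=0$. Indeed, a pairing counted by $\Phi_k$ but not by $\Phi_{k+1}$ joins $k+1$ to some $a\le k$. The points strictly between them would have to be paired with each other, so $a=k$.

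\section{Proofs of the main results}\label{sec:main}

\subsection{Setup}\label{sec:setup}
Fix $M\ge1$ and $\eta\in(0,\frac12)$, and write
\[
 K=\bK^{(N)},\qquad \delta=N^{\eta-1/2}.
\]
Note that $|K_{i,j}|\le1$ and $N^{-1/2}\le\delta\le1$. The first lemma contains everything that we need to know about tensors.

\begin{lemma}[Reduction to a matrix series]\label{lem:series}
There are independent centered random variables $\xi_\alpha$ with $|\xi_\alpha|\le1$ and deterministic real symmetric matrices $A_{i,0},A_{i,\alpha}$ such that, outside an event of probability $O(N^{-M})$, every $\bW_i$ equals
\[
 Y_i=A_{i,0}+\sum_\alpha\xi_\alpha A_{i,\alpha}.
\]
Moreover, for all $i,j\in I$:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $\norm{A_{i,0}}_2\le C\delta$, and $\norm{\sum_\alpha x_\alpha A_{i,\alpha}}_2\le C\delta\norm x_2$ for every real vector $x=(x_\alpha)$;
\item\label{A2} the matrix $R_{i,j}=\sum_\alpha\sigma_\alpha^2A_{i,\alpha}A_{j,\alpha}-K_{i,j}\Id$ satisfies $\norm{R_{i,j}}_2\le C$.
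\end{enumerate}
\end{lemma}

On the space $\cH$ built from these variables, define
\[
 L_i=\sum_\alpha A_{i,\alpha}c_\alpha,\qquad L_i^*=\sum_\alpha A_{i,\alpha}c_\alpha^*.
\]

\begin{lemma}[Approximate free relations]\label{lem:relations}
For all $i,j\in I$:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} $Y_i=L_i+L_i^*+O(\delta)$;
\item\label{R2} $L_i^*L_j=K_{i,j}+R_{i,j}+O(\delta^2)$;
\item\label{R3} $L_i$, $L_i^*$, and $Y_i$ are $O(1)$;
\item\label{R4} $\norm{L_i^*f}=O(\delta)\norm f$ for every scalar $f\in\cH_n$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Section \ref{sec:technical}.

\subsection{Mixed moments}
We now carry out the Fock space computation, keeping track of the errors.

\begin{proposition}\label{prop:moments}
Let $w=(i_1,\dots,i_m)$ and $0\le k\le m$. For all scalars $f,g\in\cH_n$,
\[
 \big(g,\,L_{i_1}^*\cdots L_{i_k}^*Y_{i_{k+1}}\cdots Y_{i_m}f\big)=\Phi_k(w)\,\E[fg]+O(\delta)\norm f\norm g.
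\]
\end{proposition}

\begin{proof}
Normalize $\norm f=\norm g=1$ and induct on $m-k$. If $m=k=0$, there is nothing to prove. If $m=k\ge1$, then $\Phi_k(w)=0$ and the left side is $O(\delta)$ by \ref{R3} and \ref{R4}.

Let $k<m$, and put $F=Y_{i_{k+2}}\cdots Y_{i_m}f$, so that $\norm F=O(1)$. By \ref{R1} and \ref{R3}, the left side equals
\begin{equation}\label{eq:twoterms}
 \big(g,L_{i_1}^*\cdots L_{i_k}^*L_{i_{k+1}}^*F\big)+\big(g,L_{i_1}^*\cdots L_{i_k}^*L_{i_{k+1}}F\big)+O(\delta).
\end{equation}
By induction, the first term is $\Phi_{k+1}(w)\E[fg]+O(\delta)$. If $k=0$, the second term is $(L_{i_1}^*g,F)=O(\delta)$ by \ref{R4}, and \eqref{eq:recursion} finishes the proof.

Suppose that $k\ge1$, and write $R=R_{i_k,i_{k+1}}$. Transposition is an isometry of $\cH$, the $Y_i$ are symmetric, and $f$ is a scalar. So \ref{R3} and \ref{A2} give
\[
 \norm{RF}=\norm{Y_{i_m}\cdots Y_{i_{k+2}}(fR^\top)}=O(1)\norm{fR^\top}=O(N^{-1/2})\norm R_2=O(\delta).
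\]
By \ref{R2}, \ref{R3}, and induction, the second term in \eqref{eq:twoterms} is therefore
\[
 K_{i_k,i_{k+1}}\big(g,L_{i_1}^*\cdots L_{i_{k-1}}^*F\big)+O(\delta)=K_{i_k,i_{k+1}}\Phi_{k-1}(w')\,\E[fg]+O(\delta).
\]
We again conclude by \eqref{eq:recursion}.
\end{proof}

\subsection{Concentration and almost sure convergence}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
We may assume that $M\ge1$. Choose $\eta\in(0,\frac12-\gamma)$. For a word $w=(i_1,\dots,i_m)$, consider the scalar polynomial
\[
 Z=\tr(Y_{i_1}\cdots Y_{i_m})-\Phi_0(w)\in\cH_m.
\]
The case $k=0$ of Proposition \ref{prop:moments} says that $\E[gZf]=O(\delta)\norm f\norm g$. For an integer $q\ge1$, take $f=Z^{q-1}$ and $g=Z^q$. This gives $\norm{Z^q}=O(\delta)\norm{Z^{q-1}}$, and so $\E Z^{2q}=O(\delta^{2q})$ by induction on $q$. By Markov's inequality,
\[
 \pr\big[|Z|>\varepsilon N^{-\gamma}\big]=O\big(\varepsilon^{-2q}N^{-2q(1/2-\eta-\gamma)}\big).
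\]
Take $q$ so large that $2q(\frac12-\eta-\gamma)\ge M$. Then sum over the finitely many words, and add the probability of the exceptional event in Lemma \ref{lem:series}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:conc}, with $\gamma=0$ and any $M>1$, and the Borel--Cantelli lemma show that for each word
\[
 \tr(\bW_{i_1}\cdots\bW_{i_m})-\varphi\big(s^{(N)}_{i_1}\cdots s^{(N)}_{i_m}\big)\longrightarrow0\quad\text{almost surely}.
\]
If $\bK^{(N)}$ converges entrywise, then the limit is positive semidefinite and \eqref{eq:wick} gives the asserted convergence. Conversely, convergence for the word $(i,j)$ forces $\bK^{(N)}_{i,j}$ to converge.

The semicircle law is determined by its moments, so the empirical spectral distribution of $\bW_i$ converges as claimed, provided that $\bK_{i,i}>0$. For this last point, $(d-2)!\norm{U_i}_2^2$ is the permanent of the Gram matrix of the unit vectors $u_N^{(i,r)}$. The permanent of a positive semidefinite matrix is at least the product of its diagonal entries \cite{Mar64}, whence $\bK_{i,i}\ge1/d!$, as observed in \cite{AGV23}.
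\end{proof}

\section{Proofs of the technical results}\label{sec:technical}

\subsection{Proof of Lemma \ref{lem:series}}
Put $B_{i,\alpha}=N^{-1/2}\one_\alpha[U_i]$, so that $\bW_i=\sum_\alpha X_\alpha B_{i,\alpha}$. By Cauchy--Schwarz, $\norm{S[U_i]}_2\le\norm S_2$ for every symmetric tensor $S$ of order $d$. The orbits are disjoint and have size at most $d!$, so
\begin{equation}\label{eq:bessel}
 \Big\lVert\sum_\alpha x_\alpha B_{i,\alpha}\Big\rVert_2\le\sqrt{d!/N}\,\norm x_2.
\end{equation}

\subsubsection*{Step 1: The covariance}
Let $S,S'$ be symmetric of order $p-1$, and let $x,y\in\R^N$. The tensor $\Sym(S\otimes x)$ is the average over the $p$ possible positions of $x$, which gives
\begin{equation}\label{eq:sym}
 \inn{\Sym(S\otimes x)}{\Sym(S'\otimes y)}=\tfrac1p\inn S{S'}\inn xy+\tfrac{p-1}p\inn{S[y]}{S'[x]}.
\end{equation}
With $S_{i,a}=\Sym(U_i\otimes e_a)$, we have $\sqrt N B_{i,\alpha}(a,k)=\inn{\one_\alpha}{\Sym(S_{i,a}\otimes e_k)}$. The tensors $\one_\alpha/\sqrt{\#(\alpha)}$ form an orthonormal basis of the symmetric tensors. Use Parseval's identity, then \eqref{eq:sym} with $p=d$, and then \eqref{eq:sym} with $p=d-1$:
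\begin{align*}
 \sum_\alpha\frac{(B_{i,\alpha}B_{j,\alpha})(a,b)}{\#(\alpha)}
 &=\frac1N\sum_{k\in[N]}\inn{\Sym(S_{i,a}\otimes e_k)}{\Sym(S_{j,b}\otimes e_k)}\\
 &=\frac{N+d-1}{Nd}\inn{S_{i,a}}{S_{j,b}}\\
 &=\Big(1+\frac{d-1}N\Big)\Big(K_{i,j}\inn{e_a}{e_b}+\frac{d-2}{d(d-1)}\inn{U_i[e_b]}{U_j[e_a]}\Big).
\end{align*}
Since $\sum_{a,b}\inn{U_i[e_b]}{U_j[e_a]}^2\le\norm{U_i}_2^2\norm{U_j}_2^2\le1$, we obtain
\begin{equation}\label{eq:cov}
 \Big\lVert\sum_\alpha\frac{B_{i,\alpha}B_{j,\alpha}}{\#(\alpha)}-K_{i,j}\Id\Big\rVert_2=O(1).
\end{equation}

\subsubsection*{Step 2: Entries with at most two distinct indices}
Let $\mathcal E$ be the set of orbits whose tuples contain at most two distinct values. If $(a,b,l)$ lies in such an orbit, where $l\in[N]^{d-2}$, then two of $a,b,l_1$ coincide. For each $l$, this leaves at most $3N$ pairs $(a,b)$. Each entry of $\one_\alpha[U_i]$ is a sum of at most $d!$ entries of $U_i$, so
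\[
 \sum_{\alpha\in\mathcal E}\norm{B_{i,\alpha}}_2^2\le\frac{d!}N\sum_{\alpha\in\mathcal E}\ \sum_{(a,b,l)\in\alpha}U_i(l)^2\le3\,d!.
\]
By Cauchy--Schwarz, $\sum_{\alpha\in\mathcal E}\norm{B_{i,\alpha}B_{j,\alpha}}_2\le3\,d!$ as well. The variances are bounded, and they equal $1/\#(\alpha)$ outside $\mathcal E$. Thus \eqref{eq:cov} remains true with $\Var X_\alpha$ in place of $1/\#(\alpha)$.

Also, $\E\bW_i$ is the diagonal matrix with entries $N^{-1/2}\E[\bT(a,\dots,a)]\,U_i(a,\dots,a)$. Hence $\norm{\E\bW_i}_2\le C_1N^{-1/2}$.

\subsubsection*{Step 3: Truncation}
Let $\widehat X_\alpha$ equal $X_\alpha$ if $|X_\alpha|\le N^\eta$, and zero otherwise. Put $p=(d+M)/\eta$. There are at most $N^d$ orbits, so $\widehat X_\alpha=X_\alpha$ for all $\alpha$ outside an event of probability at most $C_pN^{d-\eta p}=C_pN^{-M}$. For $r=1,2$,
\[
 |\E\widehat X_\alpha^r-\E X_\alpha^r|\le C_pN^{-\eta(p-r)}\le C_pN^{-d},
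\]
so truncation changes each mean and each variance by $O(N^{-d})$. Define
\[
 \xi_\alpha=\frac{\widehat X_\alpha-\E\widehat X_\alpha}{2N^\eta},\qquad
 A_{i,\alpha}=2N^\eta B_{i,\alpha},\qquad
 A_{i,0}=\sum_\alpha(\E\widehat X_\alpha)B_{i,\alpha}.
\]
Then $Y_i=\sum_\alpha\widehat X_\alpha B_{i,\alpha}$ and $\sigma_\alpha^2A_{i,\alpha}A_{j,\alpha}=(\Var\widehat X_\alpha)B_{i,\alpha}B_{j,\alpha}$. By \eqref{eq:bessel}, $\norm{B_{i,\alpha}}_2=O(N^{-1/2})$. Summing over the orbits gives
\[
 \norm{A_{i,0}-\E\bW_i}_2=O(N^{-1/2}),\qquad
 \Big\lVert\sum_\alpha(\Var\widehat X_\alpha-\Var X_\alpha)B_{i,\alpha}B_{j,\alpha}\Big\rVert_2=O(N^{-1}).
\]
Now \ref{A1} and \ref{A2} follow from \eqref{eq:bessel} and Step 2.\qed

\subsection{Proof of Lemma \ref{lem:relations}}
By \ref{A1}, $\norm{A_{i,\alpha}}_2\le C\delta$ for every $\alpha$. By \eqref{eq:split},
\[
 Y_i-L_i-L_i^*=A_{i,0}+\sum_\alpha Q_\alpha(\xi_\alpha A_{i,\alpha})Q_\alpha,
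\]
so \ref{R1} follows from \ref{A1} and \eqref{eq:local}.

For \ref{R2}, the relations \eqref{eq:ccr} give
\[
 L_i^*L_j=K_{i,j}+R_{i,j}+\sum_{\alpha,\beta}A_{i,\alpha}A_{j,\beta}c_\beta c_\alpha^*
 -\sum_\alpha Q_\alpha A_{i,\alpha}A_{j,\alpha}(\sigma_\alpha^2+c_\alpha c_\alpha^*)Q_\alpha.
\]
The last sum is $O(\delta^2)$ by \eqref{eq:local}. To bound the double sum, take $F,G\in\cH_n$ and put $F_\alpha=c_\alpha^*F$ and $G_\beta=c_\beta^*G$. At each point of the probability space,
\begin{equation}\label{eq:cross}
\begin{aligned}
 \Big|\sum_{\alpha,\beta}\Tr(G_\beta^\top A_{i,\alpha}A_{j,\beta}F_\alpha)\Big|
 &=\Big|\sum_{a,b,k,l}\Big(\sum_\alpha F_\alpha(k,l)A_{i,\alpha}(a,b)\Big)\Big(\sum_\beta G_\beta(a,l)A_{j,\beta}(b,k)\Big)\Big|\\
 &\le C^2\delta^2\Big(\sum_\alpha\norm{F_\alpha}_2^2\Big)^{1/2}\Big(\sum_\beta\norm{G_\beta}_2^2\Big)^{1/2}.
\end{aligned}
\end{equation}
Here we used Cauchy--Schwarz in $(a,b,k,l)$, and then \ref{A1} for each fixed $(k,l)$ in the first factor and each fixed $(a,l)$ in the second. Divide by $N$ and take expectations. By Cauchy--Schwarz and \eqref{eq:number},
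\[
 \Big|\Big(G,\sum_{\alpha,\beta}A_{i,\alpha}A_{j,\beta}c_\beta c_\alpha^*F\Big)\Big|\le C^2\delta^2n\norm F\norm G,
\]
which proves \ref{R2}.

By \ref{R2} and \ref{A2}, $\norm{L_iF}^2=(F,L_i^*L_iF)=O(1)\norm F^2$ on $\cH_n$. The bound for $L_i^*$ follows by taking adjoints, and the bound for $Y_i$ follows from \ref{R1}. This is \ref{R3}.

Finally, if $f\in\cH_n$ is a scalar, then so is each $c_\alpha^*f$. Applying \ref{A1} pointwise and then \eqref{eq:number}, we get
\[
 \norm{L_i^*f}^2=\frac1N\E\Big\lVert\sum_\alpha(c_\alpha^*f)A_{i,\alpha}\Big\rVert_2^2
 \le\frac{C^2\delta^2}N\sum_\alpha\norm{c_\alpha^*f}^2\le\frac{C^2\delta^2n}N\norm f^2,
\]
which implies \ref{R4}.\qed

\end{document}
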